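\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{theoremvex}{Theorem 1.2}
\newtheorem*{theoremmain}{Theorem 1.3}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Up-Elbows of Bumpless Pipe Dreams via Increasing Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Hafner showed that in a bumpless pipe dream of a vexillary permutation, the number of up-elbows on each pipe is bounded by the difference of the Rajchgot and Lehmer codes, with equality in maximal degree. We give a short proof of this theorem by following a longest increasing subsequence across the diagram, one column at a time. The argument uses no droop moves and works for every permutation. It therefore also proves the generalization conjectured by Hafner and recovers the Pechenik--Speyer--Weigandt formula for the degree of a Grothendieck polynomial.
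\end{abstract}

\section{Introduction}

The \textbf{Grothendieck polynomials} $\mathfrak{G}_\omega$, for $\omega\in S_n$, are the representatives of Lascoux and Sch\"utzenberger \cite{LS} for the Schubert classes in the K-theory of the flag variety. We work with them through the bumpless pipe dreams of Lam, Lee, and Shimozono \cite{LLS} and Weigandt \cite{W}.

A \textbf{bumpless pipe dream} (BPD) fills the $n\times n$ grid with the first six tiles below so as to form $n$ pipes, which start on the bottom side, move up and to the right, and end on the right side.
\begin{center}
\begin{tikzpicture}[scale=.6]
\foreach \x/\name in {0/blank,2.7/vertical,5.4/horizontal,8.1/cross,10.8/up-elbow,13.5/down-elbow,16.8/bump}
 {\draw[gray,thin] (\x,0) rectangle +(1,1);
  \node[anchor=base] at (\x+.5,-.7) {\footnotesize\name};}
\draw[thick] (3.2,0)--(3.2,1);
\draw[thick] (5.4,.5)--(6.4,.5);
\draw[thick] (8.6,0)--(8.6,1) (8.1,.5)--(9.1,.5);
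\draw[thick,rounded corners=6pt] (10.8,.5)--(11.3,.5)--(11.3,1);
\draw[thick,rounded corners=6pt] (14,0)--(14,.5)--(14.5,.5);
\draw[thick,rounded corners=6pt] (16.8,.5)--(17.3,.5)--(17.3,1);
\draw[thick,rounded corners=6pt] (17.3,0)--(17.3,.5)--(17.8,.5);
\end{tikzpicture}
\end{center}
Rows are numbered from the top, and pipe $a$ is the one starting in column $a$. When pipes are traced, a cross between two pipes that have already crossed is read as a bump, and we always draw BPDs with these bumps in place. The set $Pipes(\omega)$ consists of the BPDs in which pipe $\omega(p)$ ends in row $p$ for every $p$.

Let $D(P)$ and $U(P)$ be the sets of blank tiles and of up-elbow tiles of $P$; bumps do not belong to $U(P)$. A \textbf{marked BPD} is a pair $(P,S)$ with $S\subseteq U(P)$. Writing $\ell(\omega)$ for the number of inversions of $\omega$, Weigandt's formula \cite{W} states that
\begin{equation}\label{eq:groth}
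\mathfrak{G}_\omega=\sum_{P\in Pipes(\omega)}\ \sum_{S\subseteq U(P)}(-1)^{|D(P)|+|S|-\ell(\omega)}\prod_{(i,j)\in D(P)\cup S}x_i .
\end{equation}
This is the only outside result on which our proofs depend.

Let $L_a(\omega)$ be the greatest length of an increasing subsequence of $\omega(1)\cdots\omega(n)$ that begins with the value $a$. The \textbf{Rajchgot code} and the \textbf{Lehmer code} of $\omega$ have entries
\[
r_p=n-p+1-L_{\omega(p)}(\omega),\qquad c_p=|\{q>p:\omega(q)<\omega(p)\}|.
\]
Pechenik, Speyer, and Weigandt introduced the first of these to compute degrees.

\begin{theorem}[\cite{PSW}, Theorem 1.1]\label{psw}
For every $\omega\in S_n$, we have $\deg\mathfrak{G}_\omega=r_1+\cdots+r_n$.
\end{theorem}

Dreyer, M\'esz\'aros, and St.~Dizier \cite{DMS} gave another proof using climbing chains. For \textbf{vexillary} permutations, meaning those that avoid $2143$, there is a different formula due to Rajchgot, Robichaux, and Weigandt \cite{RRW}, and Hafner refined Theorem \ref{psw} to a statement about individual pipes.

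\begin{theorem}[\cite{H}, Theorem 1.3]\label{vex}
Let $\omega$ be vexillary and let $P\in Pipes(\omega)$. For each $p$, pipe $\omega(p)$ has at most $r_p-c_p$ up-elbows. If $(P,U(P))$ contributes a term of maximal degree to $\mathfrak{G}_\omega$, then equality holds for every $p$.
\end{theorem}

The proof in \cite{H} relies on the fact that local droop moves connect $Pipes(\omega)$ in the vexillary case. It builds an extremal BPD from an auxiliary diagram attached to each pipe, and it obtains the bound from two recursive labelings of the down-elbows. Hafner conjectured that the bound holds for all permutations once the upper left half of a bump is counted as an up-elbow \cite[Conjecture 2.1]{H}, and noted that her method does not extend to that setting.

In this article we give a simpler proof of Theorem \ref{vex}, which also settles the conjecture. Let $e_a(P)$ be the number of up-elbows on pipe $a$, including those that are halves of bumps.

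\begin{theorem}\label{main}
Let $\omega\in S_n$ be arbitrary and let $P\in Pipes(\omega)$. Then $e_{\omega(p)}(P)\le r_p-c_p$ for every $p$. Moreover, $(P,U(P))$ contributes a term of maximal degree to $\mathfrak{G}_\omega$ if and only if equality holds for every $p$.
\end{theorem}

The idea is to count vertical tiles instead of up-elbows. The bound then says that pipe $a$ has at least $L_a(\omega)-1$ vertical tiles. We read the pipes along each vertical grid line, recording $\infty$ at each empty edge. As the line moves to the left, the longest weakly increasing subsequence beginning with $a$ can shrink only at the cost of vertical tiles on pipe $a$. A greedy choice of each column shows that the bound is attained.

The plan of pairing a bound for each pipe with one extremal BPD is Hafner's. Describing BPDs by a local rule on numbered pipes is the viewpoint of the colored lattice model of Buciumas and Scrimshaw \cite{BS}, and Yu \cite{Y} encodes reduced BPDs as chains of permutations. For arbitrary $\omega$, extremal ordinary pipe dreams were constructed by Chou and Yu \cite{CY}, and extremal BPDs by Han and Sun \cite{HS}. The latter construction, which is the closest to ours, droops and undroops pipes starting from the snow diagram of Pan and Yu \cite{PY}, and removes the horizontal tiles of a pipe that lie outside the row where it ends. It achieves prescribed row and column weights. We need less, and we confine the vertical tiles of each pipe to its first column in a single sweep.

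Section 2 proves Theorem \ref{main} and deduces Theorem \ref{psw}. Section 3 specializes to vexillary permutations, where no bumps occur, to obtain Theorem \ref{vex}.

\section{Maximal Degree Bumpless Pipe Dreams}

We first restate the convention on bumps as a local rule:
\begin{equation}\label{rule}
\text{\emph{when two pipes share a tile, the larger one uses its top edge.}}\tag{$*$}
\end{equation}
Indeed, the smaller of two pipes starts on the left, and the two change sides exactly when they cross. Rule \eqref{rule} says that they cross if the smaller one arrives from the left and bump otherwise. Equivalently, they cross at their first meeting and bump at all later ones. So a network of $n$ pipes made from the seven tiles is a BPD precisely when it obeys \eqref{rule}.

Let $v_a(P)$ be the number of vertical tiles on pipe $a$. Crosses are not counted as vertical tiles.

\begin{lemma}\label{count}
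Let $P\in Pipes(\omega)$ and $a=\omega(p)$. Then
\[
(r_p-c_p)-e_a(P)=v_a(P)-\bigl(L_a(\omega)-1\bigr).
\]
Furthermore, $|D(P)|+|U(P)|=\ell(\omega)+\sum_a e_a(P)$.
\end{lemma}

\begin{proof}
Pipe $a$ uses the top edge of $n-p$ tiles, one in each row below row $p$. These are its up-elbows, its vertical tiles, and, by \eqref{rule}, its crosses with smaller pipes. A smaller pipe crosses it exactly when that pipe ends below row $p$. Hence
\[
e_a(P)+v_a(P)+c_p=n-p,
\]
which is the first claim. Only pipes $1,\dots,j$ meet the right side of column $j$, so $n-j$ tiles of that column have an empty right edge. These are its blank, up-elbow, and vertical tiles. Thus $|D(P)|+|U(P)|=\binom n2-\sum_a v_a(P)$, and summing the displayed identity over $p$ gives the second claim.
\end{proof}

For $0\le j\le n$, let $u^{(j)}$ be the word that lists, from top to bottom, the pipes meeting the vertical grid line with $j$ columns to its left, with $\infty$ at each empty edge. It is an arrangement of $1,\dots,j$ and $n-j$ copies of $\infty$, and $u^{(n)}=\omega$. For such a word $u$ and a finite entry $a$, let $L_a(u)$ be the greatest length of a weakly increasing subsequence beginning with $a$. Only $\infty$ can repeat in such a subsequence.

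When discussing column $j$, we write $u=u^{(j)}$ and $u'=u^{(j-1)}$. We trace pipes backwards, so that a pipe enters the column on the right, may move down, and then leaves on the left. The exception is pipe $j$, which runs down to the bottom. It has a vertical tile for each $\infty$ below $j$ in $u$, and $j$ is the largest finite entry of $u$. Therefore
\begin{equation}\label{eq:first}
\text{pipe $j$ has exactly $L_j(u^{(j)})-1$ vertical tiles in column $j$.}
\end{equation}
Let $z(q)$ and $z'(q)$ be the numbers of $\infty$'s strictly below row $q$ in $u$ and in $u'$. Counting the pipes that enter and leave the part of the column below row $q$ gives
\begin{equation}\label{eq:flow}
z'(q)=\begin{cases}
z(q)&\text{if a pipe uses the bottom edge of the tile $(q,j)$,}\\
z(q)+1&\text{otherwise.}
\end{cases}
\end{equation}

We now construct an extremal BPD. Example \ref{ex} below illustrates the procedure.

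\begin{lemma}\label{construction}
For every $\omega\in S_n$, some $P\in Pipes(\omega)$ satisfies $v_a(P)\le L_a(\omega)-1$ for all $a$.
\end{lemma}

\begin{proof}
Starting from $u^{(n)}=\omega$, we fill the columns from right to left. Suppose that $u=u^{(j)}$ is known, and call a maximal block of consecutive finite entries a \textbf{run}. Send pipe $j$ down to the bottom. In each run lying entirely above $j$, let $y_1$ be the largest entry, let $y_2$ be the largest entry of the run below $y_1$, and continue until the last entry $y_k$ of the run is reached. For $i<k$, send pipe $y_i$ down to the row of $y_{i+1}$, where it bumps that pipe and leaves. Send pipe $y_k$ down one row, where it leaves by an up-elbow. All other pipes go straight across.

A descending pipe meets only smaller pipes, so \eqref{rule} holds and the procedure yields a BPD in $Pipes(\omega)$. All vertical tiles in column $j$ lie on pipe $j$, so $v_a(P)=L_a(u^{(a)})-1$ by \eqref{eq:first}. It therefore suffices to show that $L_a(u')\le L_a(u)$ for all $a<j$. We check two facts.

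\medskip
\noindent (i) \emph{If $a<b<j$ and $a$ is above $b$ in $u'$, then $L_a(u)>L_b(u)$.}

This is clear if $a$ is above $b$ in $u$. Otherwise the two pipes cross in column $j$, so $b=y_i$ in some run and $a$ lies between $y_i$ and $y_{i+1}$. Then $a<y_{i+1}$, and so $L_a(u)>L_{y_{i+1}}(u)$. No entry of the run below $y_i$ exceeds $y_i$, so $y_{i+1}$ can replace $y_i$ at the head of any weakly increasing subsequence. Hence $L_{y_{i+1}}(u)\ge L_b(u)$.

\medskip
\noindent (ii) \emph{If $a$ is in row $q$ of $u'$, then $L_a(u)>z'(q)$.}

Let $a$ be in row $p$ of $u$, so that $L_a(u)>z(p)$, and apply \eqref{eq:flow}. If the tile $(q,j)$ is a cross or a bump, then $z'(q)=z(q)=z(p)$. If it is an up-elbow, then $z'(q)=z(q)+1=z(p)$. If it is horizontal, then $z'(q)=z(p)+1$. In this last case $a$ lies above the largest entry $y$ of its run, and the subsequence $a,y,\infty,\dots,\infty$ shows that $L_a(u)\ge z(p)+2$.

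\medskip
Now suppose that $a=a_1<\dots<a_m$, followed by $s$ copies of $\infty$, is a subsequence of $u'$. By (i) and (ii), $L_a(u)\ge m-1+L_{a_m}(u)\ge m+s$, as required.
\end{proof}

\begin{theoremmain}
Let $\omega\in S_n$ be arbitrary and let $P\in Pipes(\omega)$. Then $e_{\omega(p)}(P)\le r_p-c_p$ for every $p$. Moreover, $(P,U(P))$ contributes a term of maximal degree to $\mathfrak{G}_\omega$ if and only if equality holds for every $p$.
\end{theoremmain}

\begin{proof}
Fix $a<j$, and suppose that pipe $a$ has $v$ vertical tiles in column $j$. We claim that
\begin{equation}\label{eq:step}
L_a(u)\le L_a(u')+v.
\end{equation}
A longest weakly increasing subsequence of $u$ beginning with $a$ consists of finite entries $a=a_1<\dots<a_m$, in rows $p_1<\dots<p_m$, followed by $z(p_m)$ copies of $\infty$.

Suppose that $m\ge2$. By \eqref{rule}, pipe $a_i$ cannot descend into row $p_{i+1}$, where the larger pipe $a_{i+1}$ enters. So $a_1,\dots,a_{m-1}$ appear in $u'$ in the same order, all above row $p_m$. The entry $y$ in row $p_m$ of $u'$ is $\infty$, or $a_m$, or a pipe that uses the top edge of the tile $(p_m,j)$. In each case $y\ge a_m$, again by \eqref{rule}. Since $z'(p_m)\ge z(p_m)$, the subsequence $a_1,\dots,a_{m-1},y,\infty,\dots,\infty$ of $u'$ shows that $L_a(u')\ge L_a(u)$.

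Suppose that $m=1$, and let pipe $a$ leave the column in row $q$. Each $\infty$ of $u$ in rows $p_1+1,\dots,q$ lies beside a vertical tile of pipe $a$ or beside an up-elbow tile in row $q$. If the latter occurs, then $z'(q)=z(q)+1$. Thus $z(p_1)\le v+z'(q)$, and \eqref{eq:step} follows because $L_a(u')\ge1+z'(q)$.

Summing \eqref{eq:step} over $j=a+1,\dots,n$ and using \eqref{eq:first} in column $a$, we obtain $L_a(\omega)-1\le v_a(P)$. By Lemma \ref{count}, this is the stated bound.

The sign of a term in \eqref{eq:groth} depends only on its degree, so no cancellation occurs. By Lemma \ref{count}, the largest degree contributed by $P$ is that of $(P,U(P))$, namely $\ell(\omega)+\sum_a e_a(P)$. The BPD of Lemma \ref{construction} attains the bound on all pipes at once. Hence this degree is maximal exactly when $P$ does the same.
\end{proof}

Since $\ell(\omega)=\sum_p c_p$, the last paragraph of the proof also gives Theorem \ref{psw}.

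\begin{corollary}
For every $\omega\in S_n$, we have $\deg\mathfrak{G}_\omega=\ell(\omega)+\sum_p(r_p-c_p)=\sum_p r_p$.
\end{corollary}

\begin{example}\label{ex}
For $\omega=31254$, Lemma \ref{construction} produces the following BPD and words.
\begin{center}
\begin{tikzpicture}[scale=.7,baseline={(0,1.9)}]
\draw[gray,very thin] (0,0) grid (5,5);
\foreach \a in {1,...,5} \node at (\a-.5,-.4) {\a};
\foreach \p/\a in {1/3,2/1,3/2,4/5,5/4} \node at (5.4,5.5-\p) {\a};
\begin{scope}[thick,rounded corners=7pt]
\draw (.5,0)--(.5,2.5)--(1.5,2.5)--(1.5,3.5)--(5,3.5);
\draw (1.5,0)--(1.5,1.5)--(3.5,1.5)--(3.5,2.5)--(5,2.5);
\draw (2.5,0)--(2.5,2.5)--(3.5,2.5)--(3.5,4.5)--(5,4.5);
\draw (3.5,0)--(3.5,.5)--(5,.5);
\draw (4.5,0)--(4.5,1.5)--(5,1.5);
\end{scope}
\end{tikzpicture}
\qquad
$\begin{array}{ccccc}
u^{(1)}&u^{(2)}&u^{(3)}&u^{(4)}&u^{(5)}\\ \hline
\infty&\infty&\infty&3&3\\
\infty&1&1&1&1\\
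1&\infty&3&2&2\\
\infty&2&2&\infty&5\\
\infty&\infty&\infty&4&4
\end{array}$
\end{center}
In column $4$, the run $3,1,2$ has $y_1=3$ and $y_2=2$. Here $r=(3,1,1,1,0)$ and $c=(2,0,0,1,0)$. Accordingly, pipes $3$, $1$, and $2$ have one up-elbow each, that of pipe $3$ being half of a bump.
\end{example}

\section{Vexillary Bumpless Pipe Dreams}

To pass from Theorem \ref{main} to Theorem \ref{vex}, we only need to know that bumps do not occur in the vexillary case. This is a result of Weigandt. For completeness, we prove it in the notation of Section 2.

\begin{lemma}[\cite{W}, Lemma 7.2]\label{nobumps}
If $\omega$ is vexillary, then no $P\in Pipes(\omega)$ contains a bump.
\end{lemma}

\begin{proof}
In a $2143$ pattern of a word, we allow $\infty$ to play the role of $4$. By descending induction on $j$, it suffices to show that if $u$ avoids $2143$, then column $j$ has no bump and $u'$ avoids $2143$.

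Let $j$ be in row $t$ of $u$. Let $s$ be the last row above $t$ in which $u$ has $\infty$, with $s=0$ if there is none. By \eqref{rule}, the top edge of the tile $(t,j)$ is empty. Working upward, we see that the tiles in rows $t-1,\dots,s+1$ are horizontal. Hence there is no bump below row $s$, and below that row $u'$ is $u$ with $j$ replaced by $\infty$.

The finite entries in the first $s$ rows of $u$ increase, since an inversion among them would form $2143$ with $\infty$ and $j$. No two of these pipes meet in column $j$, since by \eqref{rule} the larger would have entered above the smaller. So the column has no bump, and the finite entries in the first $s$ rows of $u'$ also increase. Any $2143$ pattern in $u'$ thus has its last three entries below row $s$, and its first entry lies at least as high in $u$ as in $u'$. This gives a $2143$ pattern in $u$, possibly with $j$ in place of $\infty$, a contradiction.
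\end{proof}

\begin{theoremvex}
Let $\omega$ be vexillary and let $P\in Pipes(\omega)$. For each $p$, pipe $\omega(p)$ has at most $r_p-c_p$ up-elbows. If $(P,U(P))$ contributes a term of maximal degree to $\mathfrak{G}_\omega$, then equality holds for every $p$.
\end{theoremvex}

\begin{proof}
By Lemma \ref{nobumps}, $e_a(P)$ is the number of up-elbow tiles on pipe $a$. Apply Theorem \ref{main}.
\end{proof}

\begin{remark}
For vexillary $\omega$, the proof of Lemma \ref{nobumps} shows that every run lying entirely above $j$ is increasing. The construction of Lemma \ref{construction} then just moves the last entry of each such run down one row, and fact (i) is immediate.
\end{remark}

\end{document}
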